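\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbin{\square}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\subjclass[2020]{32E30, 30E05, 32M15, 32F45, 47A57}

\begin{document}

\title[Three-point interpolation in symmetric domains]{The three-point Nevanlinna-Pick problem in bounded symmetric domains}
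\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the three-point Nevanlinna-Pick problem in every bounded symmetric domain, the exceptional ones included. Extremal problems are governed by analytic discs through the nodes, and solutions may be chosen rational. The corresponding statement fails for some strongly convex domains.
\end{abstract}
\maketitle

\section{Introduction}

Let $D\subset\CC^n$ be a domain and $\DD$ the unit disc. The Nevanlinna-Pick problem is the following question: {\it for which distinct nodes $z_1,\ldots,z_N\in D$ and targets $w_1,\ldots,w_N\in\DD$ does some holomorphic $F:D\to\DD$ take each $z_j$ to $w_j$?} Pick answered it for the disc and Agler for the bidisc (see \cite{AM}). For $N=2$ and convex $D$, Lempert's theorem \cite{Lem} gives a geometric answer: every obstruction to solvability comes from an analytic disc through the nodes.

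For $N=3$ an answer of this kind was obtained by Kosi\'nski \cite{Kos} for the polydisc, after the case treated in \cite{KTZ}, and by Kosi\'nski and Zwonek \cite{KZ} for the Euclidean ball. Both proofs parametrize the extremal discs explicitly and conclude by a connectedness argument. Kosi\'nski suggested in \cite{Kos} that the result should hold for the classical Cartan domains. The later work known to us stays within the ball and the polydisc. It concerns von Neumann inequalities for $3\times3$ matrices \cite{Kne,HRS,Pie1} and uniqueness of solutions \cite{KM,Pie2}. For $N=4$ there is no such theorem even in the ball, as follows from an example of Thomas \cite{Tho}.

\bigskip

We prove the three-point theorem for all bounded symmetric domains, reducible or not, classical or exceptional. We also obtain rational solutions of universally bounded degree, and a semidefinite criterion for solvability in matrix balls. On the other hand, we show that the theorem, unlike Lempert's, does not extend to convex domains.

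The proof needs no description of extremal discs. Agler's duality attaches a positive $3\times3$ kernel to an unsolvable problem. A matrix geometric mean makes this kernel self-dual, and in size three self-dual kernels are built from Szeg\H o kernels. This produces the points of $\DD$ at which the disc must meet the nodes. The disc itself comes from a reduction of the two-point geometry of a symmetric domain to $2\times2$ matrices.

\section{Definitions and results}

\subsection{Interpolation problems}

We use the terminology of \cite{KZ0,KZ}. Write $\rho$ for the pseudohyperbolic distance on $\DD$, and put $c_D^*(p,q):=\sup\{\rho(F(p),F(q)):F\in\OO(D,\DD)\}$. Let $\cR_{m,n}$ be the open unit ball of the $m\times n$ matrices in the operator norm, and let $\cR_k:=\cR_{k,k}$.

An interpolation problem, $D\to\DD$ or $\DD\to D$, is {\it extremal} if it has a holomorphic solution but none with relatively compact image. A disc $f\in\OO(\DD,D)$ is a {\it weak $3$-extremal} if the problem $\la_j\mapsto f(\la_j)$ is extremal for some distinct $\la_1,\la_2,\la_3$. It is a {\it complex $3$-geodesic} if $F\circ f$ is a Blaschke product of degree $1$ or $2$ for some $F\in\OO(D,\DD)$.

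We need Pick's theorem in matrix form (see \cite{AM}). For distinct $\la_1,\ldots,\la_N\in\DD$ and $A_j\in\cR_k$, the problem $\DD\to\cR_k$, $\la_j\mapsto A_j$, is solvable if and only if
\[
\left[\frac{I-A_i^*A_j}{1-\bar\la_i\la_j}\right]_{i,j}\ge0 .
\]
If $k=1$ and this {\it Pick matrix} is positive semidefinite and singular, the solution is a non-constant Blaschke product of degree less than $N$. Such a product is determined, among all self-maps of $\DD$, by its values at any $N$ points.

\subsection{Solution of the three-point problem}

Let $F$ solve a problem
\begin{equation}\label{eq:problem}
D\to\DD,\quad z_j\mapsto w_j,\; j=1,2,3,
\end{equation}
with distinct nodes. Call $f\in\OO(\DD,D)$ a {\it witness} for $F$ if one of the following holds:
\begin{itemize}
\item $f$ passes through all three nodes and $F\circ f$ is a Blaschke product of degree $1$ or $2$;
\item $f$ passes through two nodes and $F\circ f$ is a Blaschke product of degree $1$.
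\end{itemize}
By the uniqueness just recalled, a witness forces \eqref{eq:problem} to be extremal. We say that $D$ has the {\it three-point property} if, conversely, every solution of every extremal problem \eqref{eq:problem} has a witness. Theorem~1 of \cite{KZ} says that the Euclidean ball $\BB_n$ has this property. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $D$ be a bounded symmetric domain and let $F\in\OO(D,\DD)$. For distinct $z_1,z_2,z_3\in D$, the problem $z_j\mapsto F(z_j)$ is extremal if and only if $F$ has a witness. Moreover, every weak $3$-extremal in $D$ is a complex $3$-geodesic.
\end{theorem}

For $\BB_n$ the last assertion is due to Warszawski \cite{War}.

\subsection{Rational solutions}

For a unitary matrix $U=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ on $\CC\oplus\CC^N$ put
\[
h_U(X):=a+bX(I-dX)^{-1}c,\quad X\in\cR_N .
\]
In its Harish-Chandra realization a bounded symmetric domain is the unit ball of a normed space $V$. By homogeneity we may move one node to the origin.

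\begin{theorem}\label{thm:rational}
Let $D\subset V$ be a bounded symmetric domain in this realization, and let $z_3=0$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The problem \eqref{eq:problem} is solvable.
\item Whenever $J\subset\{1,2,3\}$ and $f\in\OO(\DD,D)$ satisfies $f(\la_j)=z_j$ for $j\in J$, the Pick matrix of $\la_j\mapsto w_j$, $j\in J$, is positive semidefinite.
\item The problem \eqref{eq:problem} is solved by $h_U\circ(L_1\oplus\cdots\oplus L_9)$ for some unitary $U$ and some linear maps $L_\nu:V\to M_2(\CC)$ of norm at most $1$.
\end{enumerate}
In particular, a solvable problem has a rational solution of degree at most~$18$.
\end{theorem}

The bound does not depend on $D$. We do not claim that it is optimal; degree $2$ suffices in the ball \cite{KZ}.

\subsection{A criterion in matrix balls}

For $\cR_{m,n}$, and so for $\BB_m=\cR_{m,1}$, solvability is a semidefinite feasibility problem.

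\begin{theorem}\label{thm:matrix}
A problem $\cR_{m,n}\to\DD$, $Z_j\mapsto w_j$, $j=1,2,3$, is solvable if and only if, for some $r$, there are $n\times r$ matrices $X_j$ and $m\times r$ matrices $Y_j$ with
\[
1-\bar w_iw_j=\tr X_i^*(I-Z_i^*Z_j)X_j+\tr Y_i^*(I-\bar Z_iZ_j^T)Y_j,\quad i,j=1,2,3.
\]
\end{theorem}

\begin{corollary}\label{cor:vN}
Let $T_{ab}$, $1\le a\le m$, $1\le b\le n$, be commuting $3\times3$ matrices. If the block matrices $[T_{ab}]_{a,b}$ and $[T_{ab}]_{b,a}$ are contractions, then $\|P(T)\|\le\sup_{\cR_{m,n}}|P|$ for every polynomial $P$.
\end{corollary}

For the ball the hypothesis reads $\sum T_a^*T_a\le I$ and $\sum T_aT_a^*\le I$. One of these inequalities alone does not suffice \cite{HRS}.

\subsection{Convex domains}

The next theorem isolates the condition that drives the proof.

\begin{theorem}\label{thm:convex}
For a bounded convex domain $D$ the following are equivalent.
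\begin{enumerate}[\rm(a)]
\item Every weak $3$-extremal in $D$ is a complex $3$-geodesic.
\item A three-point problem $\DD\to D$, $\la_j\mapsto z_j$, is solvable whenever the problems $\DD\to\cR_k$, $\la_j\mapsto\Phi(z_j)$, are solvable for all $k$ and all $\Phi\in\OO(D,\cR_k)$.
\item The same holds with $k=1$ only.
\end{enumerate}
These conditions imply the three-point property.
\end{theorem}

Warszawski \cite{War} showed that (a) fails for $\{|z_1|+|z_2|<1\}$, using the discs $\la\mapsto(a\la,(1-a)\la^2)$. Discs of this shape also lead to the failure of the three-point property itself.

\begin{theorem}\label{thm:counter}
Let $D\subset\CC^2$ be a bounded convex Reinhardt domain such that $\widehat D:=\{(z_1^2,z_2):z\in D\}$ is not convex. Then $D$ does not have the three-point property. This applies to $\{|z_1|^p+|z_2|^p<1\}$ for every $1\le p<2$, and to some strongly convex domains with real analytic boundary.
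\end{theorem}

We do not know whether the three-point property implies (a)--(c), nor what happens for $2<p<\infty$.

\section{Self-dual kernels}

\subsection{Admissible kernels}

For a triple $A=(A_1,A_2,A_3)$ of $k\times k$ matrices put $\bA:=A_1\oplus A_2\oplus A_3$ and $A^T:=(A_1^T,A_2^T,A_3^T)$. A Hermitian $3\times3$ matrix $K$ is {\it $A$-admissible} if
\[
[K_{ij}(I-A_i^*A_j)]_{i,j}=K\otimes I-\bA^*(K\otimes I)\bA\ge0 .
\]
By a {\it kernel} we mean a positive definite matrix, and we write $\|x\|_K:=(x^*Kx)^{1/2}$. For $w\in\CC^3$, a kernel $K$ is $w$-admissible exactly when $\diag(w)$ is a contraction for $\|\cdot\|_K$. A {\it Szeg\H o kernel} is a matrix $S(\la):=[(1-\bar\la_i\la_j)^{-1}]$ with distinct $\la_j\in\DD$. A kernel $G$ is {\it self-dual} if $\bar G=G^{-1}$.

Three operations preserve admissibility.

First, $K$ may be replaced by $E^*KE$, where $E$ is diagonal and invertible. We call such kernels {\it equivalent}.

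Secondly, a kernel $K$ is $A$-admissible if and only if
\[
\|(K^{1/2}\otimes I)\bA(K^{-1/2}\otimes I)\|\le1.
\]
Transposing, we see that this holds if and only if $\bar K^{-1}$ is $A^T$-admissible.

Thirdly, we may take the geometric mean
\[
K\#L:=K^{1/2}(K^{-1/2}LK^{-1/2})^{1/2}K^{1/2}.
\]
It is symmetric in $K,L$, it is at most $(K+L)/2$, and it commutes with inversion, with complex conjugation and with tensoring by $I$. It is also the largest Hermitian $X$ with $\left(\begin{smallmatrix}K&X\\X&L\end{smallmatrix}\right)\ge0$ (see \cite[Chapter 4]{Bha}). Let $K,L$ be $A$-admissible, put $G=K\#L$, and write $K'=K\otimes I$, and so on. Then
\[
\begin{pmatrix}K'&\bA^*G'\bA\\ \bA^*G'\bA&L'\end{pmatrix}\ge
\begin{pmatrix}\bA^*K'\bA&\bA^*G'\bA\\ \bA^*G'\bA&\bA^*L'\bA\end{pmatrix}\ge0 .
\]
Hence $\bA^*G'\bA\le G'$, that is, $G$ is $A$-admissible.

\begin{lemma}\label{lem:sym}
Let $\mathcal A$ be a set of triples closed under $A\mapsto A^T$, and let $w\in\CC^3$. If some kernel is admissible for all $A\in\mathcal A$ but not for $w$, then the same is true of some self-dual kernel.
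\end{lemma}

\begin{proof}
Let $K$ be such a kernel and $W:=\diag(w)$. The norm dual to $\|\cdot\|_K$ under the pairing $y^Tx$ is $\|\cdot\|_{\bar K^{-1}}$. So there are $x,y$ with
\[
\|x\|_K\le1,\quad\|y\|_{\bar K^{-1}}\le1,\quad|y^TWx|>1 .
\]
We may assume that all their coordinates are non-zero. Choose a diagonal $E$ with $E^2=\diag(x_j/y_j)$, and put $u:=E^{-1}x=Ey$ and $K_1:=E^*KE$. Then $\|u\|_{K_1}\le1$ and $\|u\|_{\bar K_1^{-1}}\le1$.

The kernel $G:=K_1\#\bar K_1^{-1}$ is self-dual and admissible for all $A\in\mathcal A$. Since $G\le(K_1+\bar K_1^{-1})/2$, we have $\|u\|_G\le1$. Finally,
\[
1<|y^TWx|=|u^TWu|\le\|u\|_{\bar G^{-1}}\|Wu\|_G=\|u\|_G\|Wu\|_G\le\|Wu\|_G .
\]
So $G$ is not $w$-admissible.
\end{proof}

\subsection{Self-dual kernels of size three}

A $2\times2$ kernel $G$ is either diagonal or equivalent to $S(\la_1,\la_2)$, where
\begin{equation}\label{eq:two}
\rho(\la_1,\la_2)^2=1-\frac{|G_{12}|^2}{G_{11}G_{22}} .
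\end{equation}
Part (a) of the next lemma is the well-known complex symmetry of model operators. Part (b) is a form of the theorem of Garcia, Poore and Ross \cite{GPR} on complex symmetric $3\times3$ matrices. We give direct proofs.

\begin{lemma}\label{lem:szego}
{\rm(a)} Every Szeg\H o kernel is equivalent to a self-dual kernel.

{\rm(b)} Let $G$ be a self-dual $3\times3$ kernel. Then
\begin{equation}\label{eq:minor}
G_{ii}G_{jj}-|G_{ij}|^2=G_{ll}\quad\text{for }\{i,j,l\}=\{1,2,3\}.
\end{equation}
After a permutation of indices, $G$ is a direct sum of blocks, each of which has size one or is equivalent to a Szeg\H o kernel.
\end{lemma}

\begin{proof}
(a) Let $S=S(\la)$, and let $B$ be a Blaschke product whose zeros are the $\la_j$. The residue theorem, followed by complex conjugation on the circle, gives
\[
\sum_j\frac{1}{(1-\la_i\bar\la_j)(1-\la_l\bar\la_j)\overline{B'(\la_j)}}
=\frac1{2\pi i}\int_{\partial\DD}\frac{B(\zeta)\,d\zeta}{(\zeta-\la_i)(\zeta-\la_l)}=\delta_{il}B'(\la_l).
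\]
This says that $\bar S^{-1}=E^*SE$ for $E=\diag(1/B'(\la_j))$. If $E_1$ is a diagonal square root of $E$, then $E_1^*SE_1$ is self-dual.

(b) Since $\det G=1$, the adjugate of $G$ is $\bar G$. This gives \eqref{eq:minor} and
\[
G_{12}G_{33}-G_{13}G_{32}=-\bar G_{12}.
\]
If $G_{12}=0$, then $G_{13}G_{32}=0$, so $G$ splits into blocks of size at most two and we are done. The same applies to the other off-diagonal entries.

Suppose that no entry vanishes, and put $N_{ij}:=1-G_{i3}G_{3j}/(G_{ij}G_{33})$. The third row and column of the Hermitian matrix $N$ are zero, and
\[
N_{11}=\frac{G_{22}}{G_{11}G_{33}},\quad N_{22}=\frac{G_{11}}{G_{22}G_{33}},\quad N_{12}=-\frac{\bar G_{12}}{G_{12}G_{33}} .
\]
Thus $N_{11}N_{22}=|N_{12}|^2$, and $N_{ij}=\bar\la_i\la_j$ for some $\la_1,\la_2$ and $\la_3=0$. These points lie in $\DD$ because $N_{ii}<1$. Now
\[
G_{ij}=\frac{\bar G_{3i}G_{3j}}{G_{33}(1-\bar\la_i\la_j)},
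\]
and the $\la_j$ are distinct because $G$ is invertible.
\end{proof}

\section{Test families - proof of Theorem~\ref{thm:matrix}}

\subsection{Realizations}

We recall the standard ``lurking isometry'' argument (see \cite{AM}).

\begin{lemma}\label{lem:lurk}
For every unitary $U$ we have $|h_U|\le1$ on $\cR_N$. If $u_j,v_j\in\CC$, $\xi_j\in\CC^N$ and $X_j\in\cR_N$ satisfy
\[
\bar u_iu_j-\bar v_iv_j=\xi_i^*(I-X_i^*X_j)\xi_j\quad\text{for all }i,j,
\]
then $h_U(X_j)u_j=v_j$ for some unitary $U$ and all $j$.
\end{lemma}

\begin{proof}
For $\xi=(I-dX)^{-1}c$ we have $U(1,X\xi)=(h_U(X),\xi)$. Hence $1-|h_U(X)|^2=|\xi|^2-|X\xi|^2\ge0$. Under the hypothesis, the vectors $(u_j,X_j\xi_j)$ and $(v_j,\xi_j)$ have the same Gram matrix, so a unitary $U$ takes the former to the latter. Eliminating $\xi_j$ gives $h_U(X_j)u_j=v_j$.
\end{proof}

\subsection{From kernels to discs}

Fix a bounded domain $D$ and distinct $z_1,z_2,z_3\in D$. A non-empty compact set $\cT\subset\OO(D,\cR_k)$, closed under $\Phi\mapsto\Phi^T$, is a {\it test family} for these nodes if it satisfies the following condition.
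\begin{itemize}
\item[(T)] Let $J\subset\{1,2,3\}$, $|J|\ge2$, and let $\la_j\in\DD$, $j\in J$, be distinct. If $\DD\to\cR_k$, $\la_j\mapsto\Phi(z_j)$, is solvable for every $\Phi\in\cT$, then $\DD\to D$, $\la_j\mapsto z_j$, is solvable.
\end{itemize}
A matrix is {\it $\cT$-admissible} if it is admissible for all triples $(\Phi(z_j))_j$, $\Phi\in\cT$. Let $\mathcal C$ be the convex cone generated by the Hermitian matrices
\begin{equation}\label{eq:gen}
\big[\xi_i^*(I-\Phi(z_i)^*\Phi(z_j))\xi_j\big]_{i,j},\quad\Phi\in\cT,\ \xi_j\in\CC^k .
\end{equation}

\begin{proposition}\label{prop:test}
Let $\cT$ be a test family. Conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:rational} are equivalent to each of the following:
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{2}
\item \eqref{eq:problem} is solved by $h_U\circ(\Phi_1\oplus\cdots\oplus\Phi_9)$ for some unitary $U$ and some $\Phi_\nu\in\cT$;
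\item $[1-\bar w_iw_j]\in\mathcal C$.
\end{enumerate}
If \eqref{eq:problem} is extremal, then each of its solutions has a witness.
\end{proposition}

\begin{proof}
The Hermitian $3\times3$ matrices form a real space of dimension $9$. By Carath\'eodory's theorem, each element of $\mathcal C$ is a sum of nine matrices \eqref{eq:gen}. So Lemma~\ref{lem:lurk} and the maximum principle give (iv)$\Rightarrow$(iii). The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear.

{\it Step 1. If {\rm(iv)} fails, some self-dual kernel is $\cT$-admissible but not $w$-admissible.}
The matrices \eqref{eq:gen} with $\sum|\xi_j|^2=1$ form a compact set on which the trace is positive. Hence $\mathcal C$ is closed. So there is a Hermitian $K$ with $\sum K_{ij}M_{ij}\ge0$ for $M\in\mathcal C$ and $\sum K_{ij}(1-\bar w_iw_j)<0$. It is $\cT$-admissible and not $w$-admissible. Take $A_j=\Phi(z_j)$ for any $\Phi\in\cT$. Then $K\otimes I\ge\bA^{*l}(K\otimes I)\bA^l\to0$ as $l\to\infty$, so $K\ge0$. Now apply Lemma~\ref{lem:sym} to $K+\eps I$ with $\eps>0$ small.

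{\it Step 2. Discs.}
Let $G$ be self-dual and $\cT$-admissible, and put
\[
H(G,w):=[G_{ij}(1-\bar w_iw_j)].
\]
Decompose $G$ into blocks as in Lemma~\ref{lem:szego}(b). Then $H(G,w)$ splits accordingly, and its blocks of size one are positive. A larger block of $G$, with index set $J$, is equivalent to $S((\la_j)_{j\in J})$. By Pick's theorem and (T), there is $f\in\OO(\DD,D)$ with $f(\la_j)=z_j$, $j\in J$. The corresponding block of $H(G,w)$ is congruent to the Pick matrix of $\la_j\mapsto w_j$, $j\in J$.

Thus (ii) implies $H(G,w)\ge0$ for every such $G$. By Step 1, (ii) implies (iv).

{\it Step 3. Compactness.}
Let $\delta:=\min_{i\ne j}c_D^*(z_i,z_j)>0$, and let $G$ be as in Step 2. Apply \eqref{eq:two} and (T) to the principal $2\times2$ submatrices of $G$. Together with \eqref{eq:minor} this gives
\[
G_{ll}\ge\delta^2G_{ii}G_{jj}\quad\text{for }\{i,j,l\}=\{1,2,3\}.
\]
Multiplying two of these inequalities yields $G_{ii}\le\delta^{-2}$ for each $i$. Since $G^{-1}=\bar G$, the self-dual $\cT$-admissible kernels form a compact set.

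{\it Step 4. The extremal case.}
Let \eqref{eq:problem} be extremal, with solution $F$. For $r<1$ close to $1$, the problem $z_j\mapsto w_j/r$ is not solvable. Step 1 gives self-dual $\cT$-admissible kernels $G_r$ with $H(G_r,w/r)\not\ge0$. For a limit point $G$ as $r\to1$, the matrix $H(G,w)$ is not positive definite. By Step 2 there are $J$ and $f$ with $f(\la_j)=z_j$, $j\in J$, such that the Pick matrix of $\la_j\mapsto w_j$ is not positive definite. This problem is solved by $F\circ f$. Hence $F\circ f$ is a non-constant Blaschke product of degree less than $|J|$, and $f$ is a witness.
\end{proof}

\subsection{Matrix balls}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
The single map
\[
\Phi:\cR_{m,n}\to\cR_{m+n},\quad\Phi(Z):=\begin{pmatrix}0&Z\\Z^T&0\end{pmatrix},
\]
forms a test family for any nodes. Indeed, $\Phi^T=\Phi$, and the upper right corner of a solution of $\la_j\mapsto\Phi(Z_j)$ solves $\la_j\mapsto Z_j$. Since $\Phi(Z_i)^*\Phi(Z_j)=\bar Z_iZ_j^T\oplus Z_i^*Z_j$, the stated identity is condition (iv) of Proposition~\ref{prop:test}.
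\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vN}]
We argue as Knese \cite{Kne} did for the polydisc. Simultaneously diagonalizable tuples are dense among commuting tuples of $3\times3$ matrices (see \cite{HO,Kne}). By scaling and approximation we may assume that both block matrices are strict contractions and that
\[
T_{ab}=C\diag\big((Z_1)_{ab},(Z_2)_{ab},(Z_3)_{ab}\big)C^{-1}
\]
with distinct $m\times n$ matrices $Z_j$. The hypotheses then give $Z_j\in\cR_{m,n}$, and they say that $K:=C^*C$ is $\{\Phi\}$-admissible for the map $\Phi$ above.

Let $|P|<1$ on $\cR_{m,n}$ and put $w_j:=P(Z_j)$. Then $[1-\bar w_iw_j]\in\mathcal C$. The entrywise product of $K$ with any matrix \eqref{eq:gen} is positive semidefinite, so $K$ is $w$-admissible. This means that $\|P(T)\|\le1$.
\end{proof}

\section{Convex domains - proof of Theorem~\ref{thm:convex}}

We first show that, at three points, matrix-valued functions detect no more than scalar ones. The analogue for two points goes back to Agler \cite{Agl}.

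\begin{lemma}\label{lem:scalar}
Let $D$ be any domain, $z_1,z_2,z_3\in D$, and let $\la_1,\la_2,\la_3\in\DD$ be distinct. Suppose that $\DD\to\cR_k$, $\la_j\mapsto\Phi(z_j)$, is unsolvable for some $\Phi\in\OO(D,\cR_k)$. Then there is such a $\Phi$ with $k=1$.
\end{lemma}

\begin{proof}
Let $G$ be a self-dual kernel equivalent to $S(\la)$, and put $R:=G^{-1/2}$. Then $\bar R=R^T=R^{-1}$. With $A_j:=\Phi(z_j)$, the matrix
\[
T:=(R^{-1}\otimes I)\bA(R\otimes I)
\]
has norm $\sigma>1$, and $T^T=(R^{-1}\otimes I)\bA^T(R\otimes I)$. Choose unit vectors $x,y\in(\CC^k)^3$ with $Tx=\sigma y$ and $T^*y=\sigma x$. Then $T^T\bar y=\sigma\bar x$. Define $\Delta:=(\Phi\oplus\Phi^T)/\sigma$ and
\begin{align*}
\xi_j&:=((R\otimes I)x)_j\oplus((R\otimes I)\bar y)_j,\\
\eta_j&:=((R\otimes I)y)_j\oplus((R\otimes I)\bar x)_j .
\end{align*}
These vectors satisfy $\Delta(z_j)\xi_j=\eta_j$. Writing $\Gamma(x):=[x_i^*x_j]$, we get
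\[
\Gamma(\xi)-\Gamma(\eta)=\bar RNR^T,\qquad N:=\Gamma(x)-\Gamma(y)-\overline{\Gamma(x)}+\overline{\Gamma(y)} .
\]
The $3\times3$ matrix $N$ is Hermitian and purely imaginary. Its eigenvalues are therefore $\mu,0,-\mu$, and $N=qq^*-\bar q\bar q^*$ for some $q\in\CC^3$. Put $u:=R\bar q$ and $v:=Rq$. Then $\|u\|_G=\|v\|_G$ and
\[
\bar u_iu_j-\bar v_iv_j=\xi_i^*(I-\Delta(z_i)^*\Delta(z_j))\xi_j .
\]
Lemma~\ref{lem:lurk} gives $F=h_U\circ\Delta$ with $F(z_j)u_j=v_j$.

Some $\xi_j$ is non-zero, and for this index $|v_j|<|u_j|$. Hence $u\ne0$, and $|h_U|<1$ on $\cR_{2k}$ by the maximum principle. As $\|\Delta\|\le1/\sigma$, there is $r<1$ with $F/r\in\OO(D,\DD)$. The matrix $\diag(F(z_j)/r)$ takes $u$ to $v/r$, so it is not a contraction for $\|\cdot\|_G$. By Pick's theorem, $\la_j\mapsto F(z_j)/r$ is unsolvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Lemma~\ref{lem:scalar} shows that (b) and (c) are equivalent. Assume that $0\in D$, so that $sD$ is relatively compact in $D$ for $0<s<1$.

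(c)$\Rightarrow$(a). Let $f$ be a weak $3$-extremal for $\la_1,\la_2,\la_3$, and put $z_j:=f(\la_j)$. For $s>1$ close to $1$, the problem $\la_j\mapsto sz_j$ is unsolvable. By (c), $\la_j\mapsto F_s(sz_j)$ is unsolvable for some $F_s\in\OO(D,\DD)$, and we may assume that $F_s(0)=0$. Let $F$ be a limit point of $F_s$ as $s\to1$. The Pick matrix of $\la_j\mapsto F(z_j)$ is not positive definite, so $F\circ f$ is a Blaschke product of degree $1$ or $2$.

(a)$\Rightarrow$(c). Let $\la_j\mapsto z_j$ be unsolvable. Let $s$ be the supremum of those $t\in[0,1]$ for which $\la_j\mapsto tz_j$ is solvable. Lagrange interpolation gives $s>0$. By Montel's theorem and convexity the supremum is attained by some $f$, so $s<1$.

This $f$ is a weak $3$-extremal. Otherwise we could add a small polynomial to a solution with relatively compact image and increase $s$. By (a), $F\circ f$ is a Blaschke product of degree $1$ or $2$ for some $F\in\OO(D,\DD)$. Choose $r<1$ such that $\Phi(z):=F(sz)/r$ maps $D$ into $\DD$. If $g$ solved $\la_j\mapsto\Phi(z_j)$, then $rg$ would agree with $F\circ f$ at three points, hence everywhere. This is impossible.

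Finally, assume (c) and fix distinct nodes. Then $\{F\in\OO(D,\DD):F(z_3)=0\}$ is a test family. Indeed, (T) is condition (c) for $|J|=3$ and Lempert's theorem for $|J|=2$. Proposition~\ref{prop:test} gives the three-point property.
\end{proof}

\section{Symmetric domains - proof of Theorems~\ref{thm:main} and~\ref{thm:rational}}

\subsection{Geometry of symmetric domains}

We collect standard facts from \cite{Loo,Kau}. A bounded symmetric domain $D$ is biholomorphic to the unit ball of a finite-dimensional $JB^*$-triple $V$, and we identify the two. The triple product $\{x,y,z\}$ is symmetric and bilinear in $x,z$, and conjugate-linear in $y$. For matrices it is $(xy^*z+zy^*x)/2$. Put
\begin{gather*}
(x\bx y)z:=\{x,y,z\},\qquad Q(x)y:=\{x,y,x\},\\
\bB(x,y):=I-2\,x\bx y+Q(x)Q(y).
\end{gather*}

\begin{enumerate}[(J1)]
\item We have $Q(Q(x)y)=Q(x)Q(y)Q(x)$ and
\[
Q(\bB(x,y)z)=\bB(x,y)Q(z)\bB(y,x).
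\]

\item A tripotent $e=\{e,e,e\}$ splits $V$ into the eigenspaces $V_2(e)$, $V_1(e)$, $V_0(e)$ of $2\,e\bx e$. They satisfy $\{V_k,V_l,V_m\}\subset V_{k-l+m}$, and $e\bx x=x\bx e=0$ for $x\in V_0(e)$. The projection onto $V_2(e)$ has norm at most $1$. A tripotent $e\neq0$ is {\it minimal} if $V_2(e)=\CC e$. A tripotent $e'$ is {\it orthogonal} to $e$ if $e'\in V_0(e)$. In that case $V_2(e+e')$ contains $e$, $e'$ and $V_1(e)\cap V_1(e')$, and
\[
V_1(e)=\big(V_1(e)\cap V_1(e')\big)\oplus\big(V_1(e)\cap V_0(e')\big).
\]

\item Every $x\ne0$ is a sum $s_1e_1+\cdots+s_re_r$ with mutually orthogonal minimal tripotents $e_k$ and $\|x\|=s_1\ge\cdots\ge s_r>0$. Here $r$ is the {\it rank} of $x$, and $Q(x)V=V_2(e_1+\cdots+e_r)$. Thus $x$ has rank at most one if and only if $Q(x)V\subset\CC x$. If $r=2$, the unit ball of $Q(x)V$ is linearly isomorphic to a Lie ball
\[
\LL_m:=\big\{z\in\CC^m:|z|^2+\sqrt{|z|^4-|z^Tz|^2}<1\big\},\quad m\ge2 .
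\]
The ball $\LL_2$ is linearly isomorphic to the bidisc, and $\LL_4$ to $\cR_2$.

\item There is an inner product on $V$ such that $(x\bx y)^*=y\bx x$, $\bB(x,y)^*=\bB(y,x)$, and $\langle e,e\rangle=1$ for all minimal tripotents $e$. For such $e$ the projection onto $V_2(e)$ is $\langle\cdot,e\rangle e$, so $|\langle x,e\rangle|\le\|x\|$.

\item For $p\in D$ the operator $\bB(p,p)$ is positive definite. Its square root $H_p$ preserves rank and satisfies $Q(H_px)=H_pQ(x)H_p$. The map
\[
g_p(z):=p+H_p(I+z\bx p)^{-1}z
\]
is an automorphism of $D$, holomorphic near $\bar D$. Its inverse is $g_{-p}$ and its derivative is $g_p'(z)=H_p\bB(z,-p)^{-1}$.
\end{enumerate}

Since $D$ is the unit ball of a norm, $c_D^*(p,q)=\|g_{-p}(q)\|$. If $c_D^*(p,q)\le\rho(\la_1,\la_2)$, it follows that some disc in $D$ takes $\la_1,\la_2$ to $p,q$.

\subsection{Reduction to $2\times2$ matrices}

\begin{lemma}\label{lem:ideal}
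Let $p\in D$ and let $e$ be a minimal tripotent. Write $p=\alpha e+a+p_0$ with $a\in V_1(e)$ and $p_0\in V_0(e)$, and put $b:=Q(a)e$. There is a subspace $Y\supset H_p^{-1}\spn\{e,a,b\}$ with the following properties. The orthogonal projection onto $Y$ has norm at most $1$, and $D\cap Y$ is linearly isomorphic to a Lie ball or to a Euclidean ball of dimension at most two.
\end{lemma}

\begin{proof}
We have $b\in V_0(e)$. For $s\in\CC$ put
\[
x_s:=\bB(-sa,e)e=e+sa+s^2b .
\]
Since $Q(e)V=\CC e$, (J1) gives $Q(x_s)V\subset\CC x_s$ and $Q(b)V\subset\CC b$.

Suppose that $b=0$. The condition $Q(x)V\subset\CC x$ is closed, so all elements of $\spn\{e,a\}$ have rank at most one. The same is true of $Y:=H_p^{-1}\spn\{e,a\}$. Hence $\|y\|^2=\langle y,y\rangle$ on $Y$. The orthogonal projection of any $x\in V$ onto $Y$ has the form $te'$, with $t\ge0$ and a minimal tripotent $e'\in Y$. Then $t=\langle x,e'\rangle\le\|x\|$, as required.

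Suppose that $b\ne0$. Then $b=\beta e'$, where $\beta>0$ and $e'$ is a minimal tripotent orthogonal to $e$. Write $a=a'+a''$ with $a'\in V_1(e)\cap V_1(e')$ and $a''\in V_1(e)\cap V_0(e')$. Since $e+a''\in V_0(e')$, we get
\[
Q(x_1)e'=Q(\beta e'+a')e'=\beta^2e'+\beta a'+Q(a')e' .
\]
This vector lies in the subtriple $V_2(e+e')$. It is non-zero, because its component in $V_2(e')$ is $\beta^2e'$. It is also a multiple of $x_1$. So $x_1\in V_2(e+e')$, and hence $a\in V_2(e+e')$. Put
\[
Y:=H_p^{-1}V_2(e+e')=Q\big(H_p^{-1}(e+e')\big)V .
\]
The element $H_p^{-1}(e+e')$ has rank two, so (J2) and (J3) finish the proof.
\end{proof}

\begin{proposition}\label{prop:M2}
For any $p,q\in D$ there is a linear map $L:V\to M_2(\CC)$ of norm at most $1$ such that $c^*_{\cR_2}(Lp,Lq)=c_D^*(p,q)$.
\end{proposition}

\begin{proof}
We may assume that $t:=c_D^*(p,q)>0$. By (J3), $g_{-p}(q)=tz$, where $\|z\|=1$ and $z\in e+V_0(e)$ for a minimal tripotent $e$. Define
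\[
\phi(\la):=g_p(\la z),\qquad F(x):=\langle g_{-p}(x),e\rangle .
\]
These maps are holomorphic near $\bar\DD$ and $\bar D$, respectively. We have $\phi(0)=p$, $\phi(t)=q$, $F(\phi(\la))=\la$, and $|F|\le1$ on $\bar D$. By (J4) and (J5),
\[
F'(\phi(\la))x=\langle x,n(\la)\rangle,\qquad n(\la):=H_p^{-1}\bB(-p,\la z)e .
\]
In the notation of Lemma~\ref{lem:ideal}, (J2) gives
\[
\{p,z,e\}=\alpha e+\tfrac12a,\qquad Q(z)e=e,\qquad Q(p)e=\alpha^2e+\alpha a+b .
\]
Therefore
\[
\bB(-p,\la z)e=(1+\alpha\bar\la)^2e+\bar\la(1+\alpha\bar\la)a+\bar\la^2b .
\]
So $n(\la)$ lies in the subspace $Y$ of Lemma~\ref{lem:ideal} for all $\la$. Let $\Pi$ be the orthogonal projection onto $Y$.

We claim that $c_D^*(\Pi p,\Pi q)=t$. The argument is Lempert's use of the dual map \cite{Lem}. If the claim fails, then $y:=g_{-\Pi p}(\Pi q)$ has norm less than $t$. The disc $\psi(\la):=g_{\Pi p}(\la y/t)$ maps $\bar\DD$ into $D$, with $\psi(0)=\Pi p$ and $\psi(t)=\Pi q$. The function
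\[
\chi(\la):=F'(\phi(\la))(\phi(\la)-\psi(\la))=\langle\phi(\la)-\psi(\la),n(\la)\rangle
\]
is holomorphic near $\bar\DD$. It vanishes at $0$ and at $t$, because $n(\la)\in Y$.

For $|\la|=1$, the function $\re(\bar\la F)$ attains its maximum over the convex set $\bar D$ at $\phi(\la)$. So the non-constant affine function
\[
x\mapsto\re\big(\bar\la F'(\phi(\la))(\phi(\la)-x)\big)
\]
is non-negative on $D$, and hence positive there. Thus the holomorphic function $\chi(\la)/\la$ has positive real part on the circle, and so on $\DD$. This contradicts $\chi(t)=0$ and proves the claim.

Next, there are linear maps $L':Y\to M_2(\CC)$ and $L'':M_2(\CC)\to Y$, of norm at most $1$, such that $L''L'$ fixes $\Pi p$ and $\Pi q$. In the Euclidean case we identify $Y$ with a subspace of the first column. In the case of $\LL_m$, the real and imaginary parts of the two points span a real subspace of dimension $l\le4$. The orthogonal projection onto its complexification is a contraction, being the mean of the identity and a real reflection. So the two points lie in a linear retract isomorphic to $\LL_l$, which is in turn a linear retract of $\LL_4\cong\cR_2$.

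For $L:=L'\Pi$ we obtain
\[
t=c_D^*(\Pi p,\Pi q)\le c^*_{\cR_2}(Lp,Lq)\le c_D^*(p,q)=t .\qedhere
\]
\end{proof}

Let $\mathcal L$ be the set of linear maps $V\to M_2(\CC)$ of norm at most $1$. It is a compact subset of $\OO(D,\cR_2)$, closed under transposition.

\begin{lemma}\label{lem:Ltest}
The family $\mathcal L$ satisfies {\rm(T)} for any $z_1,z_2\in D$ and $z_3=0$.
\end{lemma}

\begin{proof}
For $|J|=2$ this follows from Proposition~\ref{prop:M2}. For $|J|=3$ we perform one step of Schur's reduction. Assume that $\la_3=0$, and put $p_j:=z_j/\la_j$, $j=1,2$. For $L\in\mathcal L$, divide a solution of $\la_j\mapsto Lz_j$ by $\la$. This gives a holomorphic map $\DD\to\bar\cR_2$ taking $\la_j$ to $Lp_j$.

As $L$ is arbitrary, $\|p_j\|\le1$. For $0<r<1$ we also get
\[
c^*_{\cR_2}(L(rp_1),L(rp_2))\le\rho(\la_1,\la_2),\quad L\in\mathcal L .
\]
By Proposition~\ref{prop:M2}, $c_D^*(rp_1,rp_2)\le\rho(\la_1,\la_2)$, so some disc in $D$ takes $\la_j$ to $rp_j$. Letting $r\to1$, we obtain a holomorphic $g:\DD\to\bar D$ with $g(\la_j)=p_j$. Then $\la\mapsto\la g(\la)$ is the required disc.
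\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rational}]
Theorem~\ref{thm:rational} is Proposition~\ref{prop:test} for $\cT=\mathcal L$. The degree bound follows from Cramer's rule, since $L_1\oplus\cdots\oplus L_9$ is linear and has size $18$.

By homogeneity, Lemma~\ref{lem:Ltest} shows that $D$ satisfies condition (b) of Theorem~\ref{thm:convex}. Hence $D$ has the three-point property, and its weak $3$-extremals are complex $3$-geodesics. We have already noted that a witness forces extremality.
\end{proof}

\section{Counterexamples - proof of Theorem~\ref{thm:counter}}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Choose $(a^2,b)\in\conv\widehat D\setminus\widehat D$. Then $(a,b)\notin D$. Also $a\ne0$, because $D$ is a complete Reinhardt domain. As $\conv\widehat D$ is open, $(a^2,b)\in\kappa\conv\widehat D$ for some $0<\kappa<1$.

For small $\eps>0$ take the nodes $0$ and $p_\pm:=(\pm\eps a,\eps^2b)$. Let $F\in\OO(D,\DD)$ maximize $\tau:=|F(0)|$ subject to $F(p_\pm)=0$. The three-point problem solved by $F$ at these nodes is extremal. All error terms below are uniform, by Cauchy's estimates.

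Let $\gamma$ and $\beta$ be the Taylor coefficients of $F$ at $z_1^2$ and $z_2$. For $z\in D$, the number $\gamma z_1^2+\beta z_2$ is the coefficient of $\la^2$ in $F(\la z_1,\la^2z_2)$, so its modulus is at most $1$. Hence $|\gamma a^2+\beta b|\le\kappa$. On the other hand,
\[
0=\tfrac12(F(p_+)+F(p_-))=F(0)+\eps^2(\gamma a^2+\beta b)+O(\eps^4).
\]
Therefore
\begin{equation}\label{eq:tau}
\tau\le\kappa\eps^2+O(\eps^4).
\end{equation}

Suppose that $F$ has a witness $f$ for every small $\eps$. With $M:=\sup_D|z_1|$ we have $c_D^*(0,p_\pm)\ge\eps|a|/M>\tau$. So $f$ cannot be a witness of the second kind. We may therefore assume that $f(0)=0$ and $f(\eps\mu_\pm)=p_\pm$. Then $F\circ f$ has degree two, so $\tau=\eps^2|\mu_+\mu_-|$. The Schwarz lemma gives $|\mu_\pm|\ge|a|/M$. By \eqref{eq:tau}, the numbers $\mu_\pm$ stay in a compact subset of $\CC\setminus\{0\}$.

Write $f_1=a_1\la+O(\la^2)$ and $f_2=b_1\la+b_2\la^2+O(\la^3)$. Averaging the points $(e^{-i\theta}f_1(re^{i\theta}),e^{-2i\theta}f_2(re^{i\theta}))$ over $\theta$ and letting $r\to1$, we find that $(a_1,b_2)\in\bar D$. The interpolation conditions give
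\[
a_1\mu_\pm=\pm a+O(\eps),\qquad b_2(\mu_+-\mu_-)=b\Big(\frac1{\mu_+}-\frac1{\mu_-}\Big)+O(\eps).
\]
Along a suitable sequence $\eps\to0$ we thus have $\mu_\pm\to\pm\mu$ and $(a_1,b_2)\to(a/\mu,b/\mu^2)\in\bar D$. By \eqref{eq:tau}, $|\mu|^2\le\kappa<1$. It follows that $(a,b)\in D$, a contradiction.

It remains to check the examples. For $D=\{|z_1|^p+|z_2|^p<1\}$ with $1\le p<2$, the closure of $\widehat D$ contains $(1,0)$ and $(0,1)$. It does not contain $(s,1-s)$ for small $s>0$, since $s^{p/2}+(1-s)^p>1$. For $\delta=1/100$ the domain
\[
D=\Big\{\sqrt{|z_1|^2+\delta}+\sqrt{|z_2|^2+\delta}<\sqrt{1+\delta}+\sqrt\delta\Big\}
\]
is strongly convex and has real analytic boundary. Here the closure of $\widehat D$ contains $(1,0)$ and $(0,1)$, but not $(1/2,1/2)$.
\end{proof}

\section{The Green function with two poles}

Let $p,q,z$ be distinct points of a bounded domain $D$. Put
\[
c_D(p;q;z):=\sup\{|F(z)|:F\in\OO(D,\DD),\ F(p)=F(q)=0\}.
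\]
Let $l_D(p;q;z)$ be the infimum of the following numbers, over discs $f\in\OO(\DD,D)$ with $f(0)=z$: the products $|\la\mu|$ with $f(\la)=p$, $f(\mu)=q$, and the numbers $|\la|$ with $f(\la)\in\{p,q\}$. The pluricomplex Green function $g_D(p;q;\cdot)$ with logarithmic poles of weight one at $p$ and $q$ satisfies
\[
\log c_D\le g_D\le\log l_D .
\]
Coman \cite{Com} proved that $g_D=\log l_D$ in the ball and conjectured such an equality for convex domains. For two poles of equal weight it was verified in the bidisc \cite{KTZ} and in the polydisc \cite{Kos}. The deduction used in \cite{Kos,KZ} now gives the following.

\begin{corollary}
In every bounded symmetric domain, $\log c_D=g_D=\log l_D$. In particular, Coman's conjecture holds there for two poles of equal weight.
\end{corollary}

\begin{proof}
Let $F$ attain the supremum defining $c_D(p;q;z)$. The problem solved by $F$ at $p,q,z$ is extremal, so Theorem~\ref{thm:main} provides a witness $f$. Since $F(p)=F(q)$, the witness passes through $z$, and we may assume that $f(0)=z$. If $f(\la)=p$ and $f(\mu)=q$, then $F\circ f$ has exactly the zeros $\la,\mu$, and $|F(z)|=|\la\mu|$. Otherwise $F\circ f$ has degree one, and $|F(z)|=|\la|$ with $f(\la)\in\{p,q\}$. In both cases $l_D\le c_D$.
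\end{proof}

\end{document}
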